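\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=purple]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathop{\mathbb{E}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\poly}{poly}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bg}{\mathbf{g}}
\newcommand{\Opt}{\mathsf{Opt}}\newcommand{\SDPVal}{\mathsf{SDPVal}}
\newcommand{\msec}[1]{\textsc{Max $#1$-Section}}
\newcommand{\mcut}[1]{\textsc{Max $#1$-Cut}}
\newcommand{\afj}{\alpha^{\mathrm{FJ}}}

\title{Equal Parts from Biased Clocks:\\
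An Asymptotically Optimal Approximation for Max $k$-Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andersson (STACS 1999) gave a $(1-1/k+\Theta(1/k^3))$-approximation for
\msec{k}, and this has remained the best ratio known for $k\ge4$. We improve it
to $1-1/k+(2+o(1))\ln k/k^2$. Under the Unique Games Conjecture this is
optimal, including the constant $2$. More precisely, our ratio is within
$\tilde O(k^{-5/2})$ of the Frieze--Jerrum ratio for \mcut{k}, so requiring
equal parts costs a vanishing fraction of the advantage over a random partition.

We also obtain ratio $0.82-\epsilon$ for $k=3,4$ and $0.825$ for $k=5$. This
improves the $0.795$-approximation for \msec{3} of Katzelnick, Pillai, Schwartz
and Singh (ESA 2023), and proves their conjecture that $0.8192$ is achievable
for $k=3,4,5$. None of the proofs is computer-assisted.
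\end{abstract}

\tableofcontents

\section{Introduction}

An instance of \msec{k} is a graph $G=(V,E)$ with nonnegative edge weights whose
number of vertices $n$ is divisible by $k$. The task is to split $V$ into $k$
parts of size $n/k$ so that the edges between different parts have the largest
possible weight. Dropping the condition on the sizes gives \mcut{k}. For both
problems a random partition has approximation ratio $1-1/k$, and the interest
lies in the advantage over this value.

For \mcut{k} the advantage is well understood. Frieze and Jerrum~\cite{FJ},
extending the algorithm of Goemans and Williamson~\cite{GW}, obtained a ratio
\[
\afj_k=1-\frac1k+(2+o(1))\frac{\ln k}{k^2}.
\]
Their analysis was sharpened in \cite{GW2,KPW} and recently by
Garc\'ia-Soriano and Miyauchi~\cite{GM}. Khot et al.~\cite{KKMO}, using
\cite{MOO}, showed that under the Unique Games Conjecture (UGC) it is NP-hard to
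approximate \mcut{k} within a factor of the same form
$1-1/k+(2+o(1))\ln k/k^2$. Heilman~\cite{Hei} showed that
$\afj_3\approx0.836$ is exactly optimal under the UGC.\footnote{A proof of the
UGC has been announced~\cite{OAI}. We keep it as a hypothesis. Our algorithms do
not depend on it.}

These hardness results carry over to \msec{k}: given $k$ disjoint copies of a
graph, one can balance any $k$-cut by shifting its labels cyclically from copy
to copy. The algorithms do not carry over, which raises the following question.
\begin{center}
\emph{Can one retain the advantage of \mcut{k} when the parts must be equal?}
\end{center}
For $k=2$ one very nearly can. Raghavendra and Tan~\cite{RT} reached $0.85$, and
Austrin, Benabbas and Georgiou~\cite{ABG} reached $0.8776$, against $0.8786$ for
\textsc{Max Cut}; see \cite{BHPZ} for a barrier to closing the remaining gap.
Much less is known for more parts. Andersson~\cite{And} obtained advantage
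$\Theta(1/k^3)$, which is short by a factor of order $k\ln k$. For $k=3$,
Ling~\cite{Ling} obtained ratio $0.673$, and Katzelnick et al.~\cite{KPSS}
improved it to $0.795$ with a proof that uses about $150{,}000$ CPU hours. They
conjectured that $0.8192$ is achievable for $k=3,4,5$, and showed that their
guarantee does not improve as $k$ grows.

\subsection{Our Contributions}

We answer the question affirmatively for large $k$. Throughout, $k$ is fixed,
algorithms are randomized, and guarantees hold in expectation.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $k\ge3$, \msec{k} can be
approximated in polynomial time within $\afj_k-C(\ln k)^C/k^{5/2}$.
\end{theorem}

Together with \cite{KKMO}, this determines the best possible advantage up to a
factor $1+o(1)$.

\begin{corollary}
Assuming the UGC and $\mathsf{NP}\not\subseteq\mathsf{BPP}$, the approximation
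threshold of \msec{k} is $1-1/k+(2+o(1))\ln k/k^2$.
\end{corollary}

We also give explicit bounds for each $k$. Let $h(\ell)$ be the expected maximum
of $\ell$ independent standard Gaussians.

\begin{theorem}\label{thm:explicit}
Let $3\le\ell<k$ be integers and let
$\lambda=\min\{h(\ell)^2,\frac{k-\ell}{\ell-1}\}$. For every $\epsilon>0$,
\msec{k} can be approximated in polynomial time within
$1-\frac1{k+\lambda}-\epsilon$.
\end{theorem}

\begin{theorem}\label{thm:small}
For every $\epsilon>0$, \msec{3} and \msec{4} can be approximated in polynomial
time within $0.82-\epsilon$.
\end{theorem}

The table lists some of the resulting ratios, omitting $\epsilon$. Its first
three columns prove the conjecture of \cite{KPSS} stated above.
\begin{center}
\begin{tabular}{l|cccc}
$k$&3&4&5&10\\\hline
Previous best&$0.795$&\multicolumn{3}{c}{$1-1/k+\Theta(1/k^3)$}\\
This paper&$0.82$&$0.82$&$0.825$&$0.911$\\
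\mcut{k}&$0.836$&$0.857$&$0.876$&$0.926$
\end{tabular}
\end{center}
The running time is $n^{\poly(k/\epsilon)}$ in all cases.

\subsection{Techniques and Comparison to Previous Work}

Conditioning a Lasserre solution, as in \cite{RT,BRS}, gives every vertex $i$ a
distribution $p_i$ over $k$ colors and a residual vector. The $p_i$ average to
the uniform distribution, and a typical pair of residual vectors is almost
orthogonal. The roundings of \cite{RT,KPSS} color $i$ according to $p_i$.

Our starting point is the key idea of Austrin, Benabbas and
Georgiou~\cite{ABG}: once the residual vectors are uncorrelated, the rounding
may use \emph{any} marginals $r_i$, called biases, provided that they have the
right average. In particular, one may shrink $p_i$ linearly towards the uniform
distribution. For two colors this gains a few percent. For many colors we use it
to change the order of magnitude of the advantage.

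To see how, consider an edge $ij$ that the relaxation cuts with probability one,
and let $w=\ip{p_i}{p_j}$. The residual vectors then have inner product $-w$.
Frieze--Jerrum rounding of these vectors multiplies the probability that the
endpoints get the same color by roughly $e^{-2w\ln k}$. With $r_i=p_i$ this
probability starts at $w$, and for $w\approx1/\ln k$ it ends up far above $1/k$.
We instead pass $p_i$ through a random doubly stochastic matrix, chosen so that
\[
\E\ip{r_i}{r_j}=\frac{1+\lambda w}{k+\lambda},\qquad\lambda\approx2\ln k.
\]
The factor $e^{-\lambda w}$ then cancels $1+\lambda w$ for every $w$, leaving
at most $1/(k+\lambda)$.

For this to work, the two effects must multiply. We achieve this with a race of
exponential clocks, a device used for \textsc{Multiway Cut} by Buchbinder, Naor
and Schwartz~\cite{BNS}. The biases give the rates of the clocks, and Gaussian
projections of the residual vectors give their randomness. With equal rates the
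race is exactly Frieze--Jerrum rounding.

For $k=3,4$ we use a different linear bias. As in \cite{KPSS}, we first assign
a random color by threshold rounding. Unlike \cite{KPSS}, we then make all the
other colors equally likely. This is enough to keep the balance, and it reduces
the analysis to inequalities that can be checked by hand.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the Gaussian estimates, which
are proved in Appendix~\ref{app}. Section~\ref{sec:family} reduces the problem
to an inequality for a single edge. Sections~\ref{sec:linear}, \ref{sec:weak}
and~\ref{sec:peel} prove Theorems~\ref{thm:explicit}, \ref{thm:main}
and~\ref{thm:small}, respectively. Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We scale the edge weights to sum to $1$ and write $\E_{ij\in E}$ for the weighted
average over edges. The optimum satisfies $\Opt(G)\ge1-1/k$. As usual, we ignore
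the negligible error incurred in solving semidefinite programs.

\subsection{Semidefinite Relaxation and the Lasserre System}

\begin{definition}
A \emph{vector solution} consists of a unit vector $\bv_0$ and vectors
$\bv_{i,a}$, for $i\in V$ and $a\in[k]$, with the following property. For all
$i,j\in V$ there is a \emph{local distribution} of $(x_i,x_j)\in[k]^2$, with
$x_i=x_j$ if $i=j$, such that
\[
\ip{\bv_{i,a}}{\bv_{j,b}}=\Pr[x_i=a,x_j=b],\qquad
\ip{\bv_0}{\bv_{i,a}}=\Pr[x_i=a]=:p_{i,a}.
\]
The solution is \emph{balanced} if $\sum_ip_{i,a}=n/k$ for every $a$. Its value
is $\SDPVal=\E_{ij\in E}\Pr[x_i\ne x_j]$.
\end{definition}

We use the Lasserre hierarchy through the following standard
property (see \cite{RT,BRS}). In time $n^{O(t)}$ one can compute consistent local
distributions on all sets of at most $t+2$ vertices, of value at least
$\Opt(G)$, such that conditioning on the colors of any $t$ or fewer vertices
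leaves a balanced vector solution.

When a pair $i,j$ is understood, we write
\[
q_a=\Pr[x_i=x_j=a],\quad w_a=p_{i,a}p_{j,a},\quad
q=\sum_aq_a,\quad w=\sum_aw_a,\quad c_{ij}=\sum_a|q_a-w_a|.
\]
The \emph{residual vectors} are $\bz_{i,a}=\bv_{i,a}-p_{i,a}\bv_0$ and
$\bz_i=\bigoplus_a\bz_{i,a}$. They satisfy
\[
\ip{\bz_{i,a}}{\bz_{j,a}}=q_a-w_a,\qquad\ip{\bz_i}{\bz_j}=q-w,\qquad
\|\bz_i\|^2=1-\|p_i\|^2.
\]
To \emph{pad} vectors of length at most $1$ means to extend each to a unit
vector using a new coordinate of its own, as in Zwick's outward
rotations~\cite{Zwi}. Inner products between different vertices do not change.

The probabilities that both, or neither, of $x_i,x_j$ equal $a$ are nonnegative.
Hence
\begin{equation}\label{eq:dmax}
w_a-q_a\le\min\{p_{i,a}p_{j,a},\,(1-p_{i,a})(1-p_{j,a})\}
\le\tfrac14(p_{i,a}+p_{j,a}).
\end{equation}
Summing over $a$ gives $w-q\le1/2$.

\subsection{Normal Distributions}

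Let $\phi$ and $\Phi$ be the standard normal density and distribution function.
We use the Hermite expansion in the following form.

\begin{fact}\label{fact:hermite}
Let $X,Y$ be $\rho$-correlated standard Gaussian vectors, and let $f,g$ be
square-integrable and vector-valued. Then
$\E\ip{f(X)}{g(Y)}=\sum_{d\ge0}\rho^d\ip{f_d}{g_d}$, where $f_d,g_d$ are the
Hermite components of degree $d$. In particular,
$|\E\ip{f(X)}{g(Y)}-\ip{\E f}{\E g}|\le|\rho|\sqrt{\Var f\cdot\Var g}$, where
$\Var f=\E\|f-\E f\|^2$.
\end{fact}

For real $m\ge1$ put $\psi_m=m\Phi^{m-1}$ and $h(m)=\E[Z\psi_m(Z)]$, where $Z$ is
standard normal. The density $\psi_m\phi$ has distribution function $\Phi^m$, so
$h$ is increasing and agrees with the earlier definition on integers. We use
the classical values $h(3)^2=\frac9{4\pi}=0.716\ldots$, $h(4)^2=1.059\ldots$,
$h(5)^2=1.352\ldots$, and the estimates
$2\ln m-O(\ln\ln m)\le h(m)^2\le2\ln m$ for large $m$. Gaussian integration by
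parts gives, for $m\ge2$,
\begin{equation}\label{eq:h}
h(m)=\E\psi_m'(Z)=m(m-1)\int\phi^2\Phi^{m-2}.
\end{equation}

\emph{Frieze--Jerrum rounding} with $m$ colors gives a unit vector $\bu$ the
color $a$ maximizing $\ip{\bg_a}{\bu}$, for independent standard Gaussian vectors
$\bg_1,\dots,\bg_m$. Let $S_m(\rho)$ be the probability that two vectors with
inner product $\rho$ get the same color. Then
$S_2(\rho)=\frac12+\frac1\pi\arcsin\rho$, and $\afj_k$ is the minimum of
$\frac{k(1-S_k(\rho))}{(k-1)(1-\rho)}$ over $-\frac1{k-1}\le\rho<1$.
The next bounds follow from the expansion of $S_m$ in \cite{FJ}.

\begin{lemma}\label{lem:S}
For integers $m\ge2$ and $s\in[0,1]$, we have
$S_m(s)\le\frac1m+(1-\frac1m)s$ and
\[
-s^3\le S_m(-s)-\frac1m+\frac{h(m)^2}{m-1}\,s\le\Bigl(\frac12-\frac1m\Bigr)s^2.
\]
\end{lemma}

For $s\in[0,1)$ define $R_s(m,m')=\E[\psi_m(X)\psi_{m'}(Y)]$, where $X,Y$ are
standard normal with correlation $-s$.

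\begin{lemma}\label{lem:R}
\begin{enumerate}
\item[(a)] $R_s(m,m')$ is nonincreasing in $m$ and in $m'$.
\item[(b)] $R_s(m,m')\le e^{-sh(m)h(m')}/\sqrt{1-s^2}$.
\item[(c)] If $m\ge3$ is an integer and $s\le1/2$, then
$R_s(m,m)\le1/(1+h(m)^2s)$.
\end{enumerate}
\end{lemma}

Finally, consider two events with probabilities $p,p'$ whose intersection has
probability $pp'-d$. Let $X,Y$ be standard normal with the same correlation
coefficient as the indicators of these events, and put
$\Gamma=\Pr[X\le\Phi^{-1}(p),\,Y\le\Phi^{-1}(p')]$. If $p$ or $p'$ is $0$ or $1$,
put $\Gamma=pp'$.

\begin{lemma}\label{lem:Gamma}
If $d\le0$, then $\Gamma\le pp'-d$. If $d>0$, then
\[
\Gamma-(pp'-d)\le\min\{d,\ \ 0.00883+0.435\,d,\ \ 0.0193+0.29\,d\}.
\]
\end{lemma}

\section{A Family of Section Algorithms}\label{sec:family}

All our algorithms start from the solution given by the next lemma, which is
essentially due to \cite{RT}.

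\begin{lemma}\label{lem:cond}
Given $t$, one can sample in time $n^{O(t)}$ a balanced vector solution with
$\E[\SDPVal]\ge\Opt(G)$ and $\E[\E_{i,j\in V}c_{ij}]\le\sqrt{2\ln k/t}$.
\end{lemma}

A \emph{rounding scheme} takes a balanced vector solution, draws a random seed
$\omega$, and uses further randomness to produce a coloring $y\in[k]^V$.

\begin{algo}\label{alg:main}\upshape
Given $G$, $t$ and a rounding scheme:
\begin{enumerate}
\item Sample a vector solution as in Lemma~\ref{lem:cond}.
\item Apply the scheme to obtain $y$, and let $V_a=\{i:y_i=a\}$.
\item From each $V_a$ with $|V_a|>n/k$, remove a uniformly random subset of size
$|V_a|-n/k$. Use the removed vertices to fill the other parts to size $n/k$.
\end{enumerate}
\end{algo}

\subsection{Overview of Analysis}

\begin{definition}
A scheme is \emph{$\gamma$-good} if, on every balanced vector solution, the
following hold for all seeds $\omega$, colors $a$ and vertices $i\ne j$:
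\begin{enumerate}
\item[(G1)] $\sum_{i'\in V}\Pr[y_{i'}=a\mid\omega]=n/k$;
\item[(G2)] $|\Cov(\mathbf1[y_i=a],\mathbf1[y_j=a]\mid\omega)|\le2c_{ij}$;
\item[(G3)] $\Pr[y_i=y_j]\le\gamma+(1-\gamma)q$, where the probability is also
over the seed.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
With a $\gamma$-good scheme, Algorithm~\ref{alg:main} yields a
$(1-\gamma-\epsilon)$-approximation in time $n^{\poly(k/\epsilon)}$.
\end{lemma}

Condition (G3) says that each edge is cut with probability at least
$(1-\gamma)(1-q)$. So the expected value of $y$ is at least $(1-\gamma)\Opt(G)$,
and it remains to bound the loss in the last step.

\subsection{Analysis of Balance}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Fix the vector solution and the seed. By (G1) and (G2), $|V_a|/n$ has mean $1/k$
and variance at most $2\E_{i,j}c_{ij}+1/n$. Let $\Delta$ be the number of
vertices moved. Averaging and using Lemma~\ref{lem:cond},
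\[
\E[\Delta/n]\le k\Bigl(2\sqrt{2\ln k/t}+1/n\Bigr)^{1/2}.
\]
Given $y$, each vertex moves with probability at most $k\Delta/n$. The expected
loss is therefore at most $2k\E[\Delta/n]$. This is at most
$\epsilon/2\le\epsilon\,\Opt(G)$ once $t$ and $n$ exceed a suitable
$\poly(k/\epsilon)$. Smaller instances are solved by enumeration.
\end{proof}

\subsection{Finding the Uncorrelated SDP Solution}

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
Choose $m\in\{0,\dots,t-1\}$ and $i_1,\dots,i_t\in V$ uniformly and
independently. Sample the colors of $i_1,\dots,i_m$ from their local distribution
and condition on them. This preserves the value in expectation. By the chain rule
for mutual information, for every $j$,
\[
\sum_{m=0}^{t-1}I(x_{i_{m+1}};x_j\mid x_{i_1},\dots,x_{i_m})\le\ln k.
\]
Thus $\E_{i,j}I(x_i;x_j)$ has expectation at most $\ln k/t$ after conditioning.
Pinsker's inequality gives $c_{ij}\le\sqrt{2I(x_i;x_j)}$, and Jensen's inequality
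finishes the proof.
\end{proof}

\section{Linear Biases: A $(1-\frac1{k+\lambda})$-Approximation}\label{sec:linear}

The scheme in this section has two parameters: an integer $1\le\ell<k$, and a
real $0<\lambda\le k$ with $\lambda(\ell-1)\le k-\ell$. Put
\[
\gamma=\frac1{k+\lambda},\qquad
\eta=\sqrt{\frac{\lambda\ell(k-1)}{(k+\lambda)(k-\ell)}}.
\]
The condition $\lambda(\ell-1)\le k-\ell$ is equivalent to $\eta\le1$.

\begin{algo}[Clock rounding]\label{alg:clock}\upshape\mbox{}
\begin{enumerate}
\item The seed is a uniformly random permutation $\omega$ of $[k]$. Let
$T_a=\{\omega(a+1),\dots,\omega(a+\ell)\}$, with indices modulo $k$, and set
\[
r_{i,a}=\frac{1-\eta}k+\frac\eta\ell\sum_{b\in T_a}p_{i,b}.
\]
\item Pad the vectors $\bz_i$ to unit vectors $\bu_i$. Draw independent standard
Gaussian vectors $\bg_1,\dots,\bg_k$ and let $Z_{i,a}=\ip{\bg_a}{\bu_i}$.
\item Let $y_i$ be the color $a$ minimizing $-\ln\Phi(Z_{i,a})/r_{i,a}$, read as
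$\infty$ if $r_{i,a}=0$.
\end{enumerate}
\end{algo}

Each color lies in exactly $\ell$ of the sets $T_a$, so $r_i$ is a probability
vector. Its entries are at most $1/\ell$. For fixed $i$, the quantities in the
last step are independent exponential variables with rates $r_{i,a}$. Hence
$\Pr[y_i=a\mid\omega]=r_{i,a}$.

\begin{lemma}\label{lem:clock}
Clock rounding satisfies (G1) and (G2). For every pair $i\ne j$,
\begin{equation}\label{eq:rr}
\E_\omega\ip{r_i}{r_j}=\gamma(1+\lambda w).
\end{equation}
Moreover, (G3) holds for every pair with $q\ge w$.
\end{lemma}

\begin{proof}
Summing $r_{i,a}$ over $i$ gives (G1). The vectors $(Z_{i,a})_a$ and
$(Z_{j,a})_a$ are $(q-w)$-correlated, so Fact~\ref{fact:hermite} gives (G2).

Each $T_a$ is a uniformly random $\ell$-subset. It contains a given color with
probability $\ell/k$, and two given colors with probability
$\frac{\ell(\ell-1)}{k(k-1)}$. Therefore
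\[
\E_\omega\ip{r_i}{r_j}
=\frac{1-\eta^2}k+\eta^2\Bigl(\frac w\ell+\frac{(1-w)(\ell-1)}{\ell(k-1)}\Bigr)
=\frac1k+\eta^2\,\frac{(k-\ell)(kw-1)}{k\ell(k-1)}=\gamma(1+\lambda w).
\]
Now let $q\ge w$. The indicator vector of $y_i$ has variance
$1-\|r_i\|^2\le1-1/k$ given $\omega$. By Fact~\ref{fact:hermite} and the
inequalities $\gamma\lambda\le1-1/k\le1-\gamma$,
\[
\Pr[y_i=y_j]\le\gamma+\gamma\lambda w+(1-1/k)(q-w)\le\gamma+(1-\gamma)q.\qedhere
\]
\end{proof}

For negatively correlated pairs we need the following product bound.

\begin{lemma}\label{lem:product}
If $s=w-q>0$, then
\[
\Pr[y_i=y_j\mid\omega]\le\sum_ar_{i,a}r_{j,a}\,R_s(1/r_{i,a},1/r_{j,a}),
\]
where terms with a zero rate are omitted.
\end{lemma}

\begin{proof}
Fix $a$ and condition on $Z_{i,a}=X$ and $Z_{j,a}=Y$. Then $y_i=y_j=a$ requires
that, for every $b\ne a$,
\[
\Phi(Z_{i,b})\le\Phi(X)^{r_{i,b}/r_{i,a}}\quad\text{and}\quad
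\Phi(Z_{j,b})\le\Phi(Y)^{r_{j,b}/r_{j,a}}.
\]
Different colors $b$ are independent. As $Z_{i,b}$ and $Z_{j,b}$ are negatively
correlated, the probability of both inequalities is at most the product of their
probabilities. So the conditional probability is at most
$\Phi(X)^{1/r_{i,a}-1}\Phi(Y)^{1/r_{j,a}-1}$. The expectation of this over $X,Y$
is the term for $a$ in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Lemmas~\ref{lem:good} and~\ref{lem:clock}, it suffices to prove (G3) when
$s=w-q\in(0,1/2]$. All rates are at most $1/\ell$, and $\lambda\le h(\ell)^2$.
Lemma~\ref{lem:product}, Lemma~\ref{lem:R}(a,c) and \eqref{eq:rr} give
\[
\Pr[y_i=y_j]\le\gamma(1+\lambda w)R_s(\ell,\ell)
\le\gamma\,\frac{1+\lambda s+\lambda q}{1+\lambda s}\le\gamma+(1-\gamma)q.\qedhere
\]
\end{proof}

The table entries for $k=5$ and $k=10$ use $\ell=3$ and $\ell=5$. For large $k$,
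the choice $\ell=\lfloor k/(2\ln k+1)\rfloor$ gives
$\lambda=2\ln k-O(\ln\ln k)$, which already has the optimal leading term.

\section{Weaker Biases: Approaching the Frieze--Jerrum Ratio}\label{sec:weak}

The previous analysis treats every rate as if it were $1/\ell$, and so it has
$h(\ell)^2$ in place of $h(k)^2$. To recover the difference we make both $\ell$
and $\eta$ small. Then most of the probability sits on rates close to $1/k$. The
remaining rates are larger, but we only need half of the exponent for them.

Let $H=h(k)$, let $A$ be a sufficiently large absolute constant, and set
\[
\ell=\lceil(\ln k)^A\rceil,\qquad\eta_0=H\sqrt{\frac\ell{k-\ell}},\qquad
\lambda=(1-9\eta_0)H^2.
\]
For large $k$ these parameters are admissible, and $\eta\le\eta_0$.

\begin{lemma}\label{lem:weak}
For all sufficiently large $k$, clock rounding with these parameters is
$\gamma$-good, where $\gamma=1/(k+\lambda)$.
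\end{lemma}

\begin{proof}
Again we only need (G3) for $s=w-q\in(0,1/2]$. Choose $\omega$ and a color $a$
uniformly at random, and write
\[
f=kr_{i,a}=1-\eta+\eta g,\qquad g=\frac k\ell\sum_{b\in T_a}p_{i,b},\qquad
h=h(1/r_{i,a}).
\]
Define $f',g',h'$ in the same way for $j$. Then $g,g'\ge0$ have mean $1$, and
$\E[ff']=k\gamma(1+\lambda w)$ by \eqref{eq:rr}. Lemmas~\ref{lem:product}
and~\ref{lem:R}(b) give
\begin{equation}\label{eq:Q}
\Pr[y_i=y_j]\le\frac Q{k\sqrt{1-s^2}},\qquad Q=\E\bigl[ff'e^{-shh'}\bigr].
\end{equation}

We use two lower bounds on $h$. First, every rate is at most
$1/k+\eta_0/\ell\le2\eta_0/\ell$, so $1/r_{i,a}\ge\sqrt{\ell(k-\ell)}/(2H)$. It
follows that $h^2\ge\ln k+\ln\ell-O(\ln\ln k)$, with an implied constant
independent of $A$. Since $H^2\le2\ln k$, for large enough $A$ we get
\[
hh'\ge\kappa H^2,\qquad\text{where }\kappa=\frac12+\frac2{H^2}\le1.
\]
Second, $h\ge(1-3\eta g)H$. This is clear if $f\le1$. If $f>1$, then
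\eqref{eq:h} shows that $h(m)/(m(m-1))$ decreases in $m$, and so
\[
\frac hH\ge\frac1{f^2}\Bigl(1-\frac{f-1}{k-1}\Bigr)\ge1-3(f-1)\ge1-3\eta g.
\]
As $h,h'\ge0$, this implies $hh'\ge(1-3\eta(g+g'))H^2$. Put $\tau=sH^2$. The two
bounds and the mean value theorem give
\[
e^{-shh'}\le e^{-\kappa\tau},\qquad
e^{-shh'}\le e^{-\tau}+3\eta(g+g')\,\tau e^{-\kappa\tau}.
\]

Split $ff'$ into $(1-\eta)^2$ and a nonnegative remainder. Apply the second
estimate to the first part and the first estimate to the remainder. Using
$0\le e^{-\kappa\tau}-e^{-\tau}\le\tau e^{-\kappa\tau}$, we obtain
\begin{align*}
Q&\le(1-\eta)^2\bigl(e^{-\tau}-e^{-\kappa\tau}\bigr)+6\eta\tau e^{-\kappa\tau}
 +k\gamma(1+\lambda w)e^{-\kappa\tau}\\
&\le\bigl(e^{-\tau}-e^{-\kappa\tau}\bigr)+8\eta\tau e^{-\kappa\tau}
 +k\gamma(1+\lambda w)e^{-\kappa\tau}\\
&\le k\gamma\bigl(e^{-\tau}+(9\eta_0\tau+\lambda w)e^{-\kappa\tau}\bigr)
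 \le k\gamma\bigl(e^{-\tau}+\tau e^{-\kappa\tau}+\lambda q\bigr).
\end{align*}
The last line uses $8/9\le k\gamma\le1$ and
$\lambda w=(1-9\eta_0)\tau+\lambda q$.

Finally, $\tau e^{-\tau/2}\le1-e^{-\tau}$ and $\kappa\tau=\tau/2+2s$. Since
$\tau\ge2s$ and $s\le1/2$,
\[
1-e^{-\tau}-\tau e^{-\kappa\tau}\ge(1-e^{-\tau})(1-e^{-2s})\ge(1-e^{-2s})^2\ge s^2.
\]
Substituting in \eqref{eq:Q} gives
$\Pr[y_i=y_j]\le\gamma+\frac2{\sqrt3}\gamma\lambda q\le\gamma+(1-\gamma)q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By increasing $C$ we may assume that $k$ is large. We have
$\lambda=H^2-\tilde O(k^{-1/2})$, where $\tilde O$ hides a fixed power of
$\ln k$. Lemmas~\ref{lem:good} and~\ref{lem:weak} with $\epsilon=k^{-3}$ give
the ratio
\[
1-\frac1{k+\lambda}-\frac1{k^3}\ge1-\frac1k+\frac{H^2}{k^2}-\tilde O(k^{-5/2}).
\]
On the other hand, by Lemma~\ref{lem:S},
\[
\afj_k\le1-S_k\Bigl(-\frac1{k-1}\Bigr)
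\le1-\frac1k+\frac{H^2}{(k-1)^2}+\frac1{(k-1)^3}.
\]
The two right-hand sides differ by $\tilde O(k^{-5/2})$.
\end{proof}

\section{Peeling a Color: A $0.82$-Approximation}\label{sec:peel}

For small $k$, replacing all rates by their maximum loses too much. We turn to a
scheme in which only one color is biased. Let $k\in\{3,4\}$ and
$\sigma_i^2=\frac k{k-1}\|\bz_i\|^2\le1$. Put $\nu_i=1$ if $k=4$, and
$\nu_i=\max\{\sigma_i,\sqrt{3/5}\}$ if $k=3$. Dividing by $\nu_i$ strengthens
negative correlations, while the floor $\sqrt{3/5}$ prevents nearly integral
vertices from acquiring large positive ones.

\begin{algo}[Peeling]\upshape\mbox{}
\begin{enumerate}
\item The seed is a uniformly random color $\omega$. Draw a standard Gaussian
vector $\bg$, and set $y_i=\omega$ if
$\ip{\bg}{\bz_{i,\omega}}/\|\bz_{i,\omega}\|\le\Phi^{-1}(p_{i,\omega})$. If
$\bz_{i,\omega}=0$, set $y_i=\omega$ exactly when $p_{i,\omega}=1$.
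\item Pad the vectors $\sqrt{k/(k-1)}\,\bz_i/\nu_i$. Color the remaining vertices
by Frieze--Jerrum rounding of these vectors, using the other $k-1$ colors and
fresh randomness.
\end{enumerate}
\end{algo}

Fix $i\ne j$. The inner product in the second step is
\[
\rho=\frac k{k-1}\cdot\frac{q-w}{\nu_i\nu_j},\qquad|\rho|\le\tfrac52|q-w|.
\]
Given the seed, vertex $i$ gets color $\omega$ with probability $p_{i,\omega}$,
and each other color with probability $(1-p_{i,\omega})/(k-1)$. This gives (G1).
Each indicator $\mathbf1[y_i=a]$ is a product of an indicator from the first
step and one (possibly constant) from the second. The steps are independent, so
by Fact~\ref{fact:hermite} the covariance in (G2) is at most
$|q_\omega-w_\omega|+|\rho|/4\le2c_{ij}$ in absolute value.

To prove Theorem~\ref{thm:small} it remains to show (G3) with $\gamma=0.18$. Let
$\Gamma_a$ be the probability that $y_i=y_j=a$ given $\omega=a$, and let
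$\Sigma=\sum_a\Gamma_a$. Both vertices reach the second step with probability
$1-p_{i,a}-p_{j,a}+\Gamma_a$. Hence
\begin{equation}\label{eq:P}
P:=\Pr[y_i=y_j]=\frac{(1+S)\Sigma+(k-2)S}k,\qquad S=S_{k-1}(\rho).
\end{equation}
Lemma~\ref{lem:Gamma}, with $d=w_a-q_a\le w_a$, bounds each $\Gamma_a-q_a$. Write
$D_+=\sum_a(q_a-w_a)_+$ and $D_-=\sum_a(w_a-q_a)_+$, so that $q-w=D_+-D_-$.

\subsection{Four Parts}

\begin{lemma}\label{lem:four}
If $k=4$, then $P\le0.18+0.82q$.
\end{lemma}

\begin{proof}
Suppose first that $\delta=w-q\ge0$. Then $s=-\rho=4\delta/3\le2/3$, and
Lemma~\ref{lem:S} gives
$S\le\frac13-\frac9{8\pi}s+\frac{s^2}6\le\frac13-0.329\,\delta$.
Lemma~\ref{lem:Gamma} gives $\Sigma\le q+0.0354+0.435(\delta+q)$. By \eqref{eq:P},
\[
P\le\tfrac13\Sigma+\tfrac16-0.164\,\delta\le0.179+0.48\,q.
\]
Now suppose $q>w$. Then $S\le\frac13+\frac89(D_+-D_-)$ and $\Sigma\le q+D_-$, so
\[
4P+2=(1+S)(2+\Sigma)\le\bigl(\tfrac43+\tfrac89(D_+-D_-)\bigr)(2+q+D_-).
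\]
As $D_+\le q$, the right side decreases in $D_-\ge0$. Also $w_a\ge q_a^2$ gives
$D_+\le q-q^2/4$. Therefore
\[
4P+2\le\bigl(\tfrac43+\tfrac89(q-\tfrac{q^2}4)\bigr)(2+q)
=\tfrac83+\tfrac{10}3q-\tfrac29q(1-q)^2,
\]
and $P\le\frac16+\frac56q\le0.18+0.82q$.
\end{proof}

\subsection{Three Parts}

For $k=3$, formula \eqref{eq:P} turns (G3) into
\begin{equation}\label{eq:F}
F:=\Bigl(3+\frac2\pi\arcsin\rho\Bigr)(1+\Sigma)\le3.08+4.92\,q.
\end{equation}
We need the following facts about local distributions, which we prove at the end
of the section.

\begin{lemma}\label{lem:local}
Let $k=3$. Then:
\begin{enumerate}
\item[(a)] if $w\le1/3$, then $\nu_i\nu_j\le\max\{\frac34,\frac{1+3w}2\}$;
\item[(b)] $D_-\le(1-q)^2/2$;
\item[(c)] $D_+\le q-q\min\{q,\frac13\}$;
\item[(d)] $\rho\le(1+q)/2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:three}
If $k=3$, then \eqref{eq:F} holds.
\end{lemma}

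\begin{proof}
\textbf{Case 1: $q\le w$.} Put $\xi=\frac2\pi\arcsin(-\rho)\ge0$. We find
$\xi_0,\beta,L\ge0$, depending only on $w$, such that
\[
\xi\ge\xi_0-\beta q,\qquad\Sigma\le q+L,\qquad\beta(1+L)\le1.92,\qquad
F_0:=(3-\xi_0)(1+L)\le3.08.
\]
This suffices, since then $F\le(3-\xi)(1+L)+3q\le F_0+4.92q$. In each subcase the
bound on $\xi$ is a tangent line of the convex function $\arcsin$ on $[0,1]$, and
$L$ comes from Lemma~\ref{lem:Gamma}. The bound on $\beta(1+L)$ is immediate from
the values given.

\emph{Subcase 1.1: $w\le1/6$.} By Lemma~\ref{lem:local}(a), $-\rho\ge2(w-q)$.
Take $\xi_0=4w/\pi$, $\beta=4/\pi$ and $L=0.0265+0.435w$. Then
$F_0\le3.0795+(1.305-1.0265\cdot4/\pi)w\le3.08$.

\emph{Subcase 1.2: $1/6\le w\le1/3$.} Now $-\rho\ge3(w-q)/(1+3w)$. Take
\[
\xi_0=\frac2\pi\arcsin\frac{3w}{1+3w},\qquad\beta=1.48>\frac8{\pi\sqrt3},\qquad
L=0.0579+0.29w.
\]
As a function of $w$ we have $\xi_0'=\frac6\pi(1+3w)^{-1}(1+6w)^{-1/2}$, so
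$-\xi_0''\ge2.5\,\xi_0'$. Thus $F_0''=-\xi_0''(1+L)-0.58\,\xi_0'>0$, and it is
enough to check the endpoints. There $F_0=3.0793\ldots$ and $F_0=3.0788\ldots$.

\emph{Subcase 1.3: $w\ge1/3$.} Here $-\rho\ge\frac32(w-q)$. Take
$\beta=2\sqrt3/\pi$, $\xi_0=\frac13+\beta(w-\frac13)$ and $L=0.0579+0.29w$.
Then $F_0$ decreases in $w$, and at $w=1/3$ it equals $3.0788\ldots$.

\medskip\noindent\textbf{Case 2: $q>w$.} At most two colors have $w_a>q_a$, so
Lemma~\ref{lem:Gamma} gives
\begin{equation}\label{eq:excess}
\Sigma-q\le\min\{D_-,\ 0.0177+0.435D_-\}.
\end{equation}

\emph{Subcase 2.1: $q\le0.55$.} By Lemma~\ref{lem:local}(d), $\rho\le0.775$. Since
$\frac2\pi\arcsin0.775<0.565$, convexity gives
$\frac2\pi\arcsin\rho\le0.73\rho\le1.83(D_+-D_-)$. Hence
\[
F\le\bigl(3+1.83(D_+-D_-)\bigr)(1.0177+q+0.435D_-)\le(3+1.83D_+)(1.0177+q),
\]
because the middle expression decreases in $D_-\ge0$ when $D_+\le0.55$. Now apply
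Lemma~\ref{lem:local}(c). If $q\le1/3$, then $D_+\le q(1-q)$ and
$F\le3.06+4.87q$. Otherwise $D_+\le2q/3$ and
$F\le3.06+4.242q+1.22q^2\le3.06+4.913q$.

\emph{Subcase 2.2: $q\ge0.55$.} Put $c=1-q\le0.45$. By \eqref{eq:excess} and
Lemma~\ref{lem:local}(b),
\[
\Sigma-q\le\min\{c^2/2,\ 0.0177+0.2175c^2\}\le0.145c,
\]
using the first term for $c\le0.29$ and the second for $0.29\le c\le0.45$. By
Lemma~\ref{lem:local}(d),
\[
F\le\Bigl(3+\frac2\pi\arcsin\frac{1+q}2\Bigr)(1.145+0.855q).
\]
The right side is convex in $q$. At $q=0.55$ it is less than $5.76$, while
$3.08+4.92q=5.786$. At $q=1$ both equal $8$.
\end{proof}

Theorem~\ref{thm:small} follows from Lemmas~\ref{lem:good}, \ref{lem:four}
and~\ref{lem:three}. We return to the deferred proof.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
(a) Let $m_i=\sqrt{3/2}\,(p_i-\frac13\mathbf1)$. Then $\sigma_i^2=1-\|m_i\|^2$,
and $b:=|\ip{m_i}{m_j}|=(1-3w)/2$. We must show
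$\nu_i\nu_j\le\max\{\frac34,1-b\}$. If $\nu_i=\sigma_i$ and $\nu_j=\sigma_j$, the
product is at most $1-\|m_i\|\|m_j\|\le1-b$. If both equal $\sqrt{3/5}$, it is
$3/5$. Otherwise, as $\|m_i\|,\|m_j\|\ge b$, it is at most
$\sqrt{\frac35(1-b^2)}$. This is at most $\frac34$ for $b\ge\frac14$, and at most
$1-b$ for $b\le\frac14$.

(b) We use the identity
\begin{equation}\label{eq:det}
q_a-w_a=q_a\Pr[x_i\ne a,x_j\ne a]-\Pr[x_i=a,x_j\ne a]\Pr[x_i\ne a,x_j=a].
\end{equation}
Let $f_a$ be the probability that exactly one of $x_i,x_j$ equals $a$. Then
$w_a-q_a\le f_a^2/4$, $f_a\le1-q$ and $\sum_af_a=2(1-q)$, which gives (b).

(c) Both remaining claims are trivial if $q=0$. Otherwise put $\mu=\max_aq_a/q$
and $\theta=1-\sum_a(q_a/q)^2$, so that $\theta\le\min\{\frac23,1-\mu^2\}$. When
$x_i\ne x_j$, exactly one color is missed by both. So \eqref{eq:det} gives
\[
D_+\le q\bigl(q\theta+(1-q)\mu\bigr).
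\]
For $q\le\frac13$ the bracket is at most $1-q$, since
$q(1-\mu^2)\le(1-q)(1-\mu)$. For fixed $\theta,\mu$ it is affine in $q$, and it is
at most $\frac23$ at $q=\frac13$ and at $q=1$. This proves (c).

(d) Let $(x_i',x_j')$ be an independent copy of $(x_i,x_j)$, and let
$U_i=\Pr[x_i\ne x_i']=\frac23\sigma_i^2$. Call a pair \emph{monochromatic} if its
two entries are equal. Distinguishing whether both pairs or exactly one is
monochromatic, we get
\[
U_i,U_j\ge q^2\theta+2q(1-q)(1-\mu)\ge q\theta.
\]
With $e_a$ the standard basis vectors,
$2(q-w)=\E\ip{e_{x_i}-e_{x_i'}}{e_{x_j}-e_{x_j'}}$. The inner product vanishes
unless $x_i\ne x_i'$ and $x_j\ne x_j'$. It equals $2$ if the pairs are
monochromatic with different colors, and is at most $1$ otherwise. Hence
\[
2(q-w)\le\min\{U_i,U_j\}+q^2\theta\le(1+q)\sqrt{U_iU_j}\le\tfrac23(1+q)\nu_i\nu_j,
\]
which is (d).
\end{proof}

\section{Conclusion and Future Work}\label{sec:conc}

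With suitably chosen linear biases, \msec{k} admits asymptotically the same
advantage over a random partition as \mcut{k}, and under the UGC no larger one is
possible. We have not determined the exact threshold for any fixed $k$. For $k=3$
it lies between $0.82$ and $\afj_3\approx0.836$, assuming the UGC. We do not know
whether the error term in Theorem~\ref{thm:main} can be removed. It would also be
interesting to achieve advantage $\Omega(\ln k/k^2)$ in time polynomial in both
$n$ and $k$.

\begin{thebibliography}{KKMO07}\small
\bibitem[ABG16]{ABG} P.~Austrin, S.~Benabbas, K.~Georgiou. Better balance by
being biased: a 0.8776-approximation for Max Bisection. \emph{ACM Trans.
Algorithms}, 2016. arXiv:1205.0458.
\bibitem[And99]{And} G.~Andersson. An approximation algorithm for Max
$p$-Section. \emph{STACS}, 1999.
\bibitem[BHPZ25]{BHPZ} J.~Brakensiek, N.~Huang, A.~Potechin, U.~Zwick. MAX
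BISECTION might be harder to approximate than MAX CUT. arXiv:2512.04951.
\bibitem[BNS13]{BNS} N.~Buchbinder, J.~Naor, R.~Schwartz. Simplex partitioning
via exponential clocks and the multiway cut problem. \emph{STOC}, 2013.
\bibitem[BRS11]{BRS} B.~Barak, P.~Raghavendra, D.~Steurer. Rounding semidefinite
programming hierarchies via global correlation. \emph{FOCS}, 2011.
\bibitem[FJ97]{FJ} A.~Frieze, M.~Jerrum. Improved approximation algorithms for
MAX $k$-CUT and MAX BISECTION. \emph{Algorithmica} 18, 1997.
\bibitem[GM26]{GM} D.~Garc\'ia-Soriano, A.~Miyauchi. Hermite brings a laptop:
analyzing Frieze--Jerrum rounding yields improved approximations for clustering
problems. arXiv:2609.35453.
\bibitem[GW95]{GW} M.~Goemans, D.~Williamson. Improved approximation algorithms
for maximum cut and satisfiability problems using semidefinite programming.
\emph{J. ACM} 42, 1995.
\bibitem[GW04]{GW2} M.~Goemans, D.~Williamson. Approximation algorithms for
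MAX-3-CUT and other problems via complex semidefinite programming. \emph{JCSS}
68, 2004.
\bibitem[Hei26]{Hei} S.~Heilman. Sharp hardness for MAX-3-CUT and Quantum
MAX-CUT. arXiv:2608.00333.
\bibitem[KKMO07]{KKMO} S.~Khot, G.~Kindler, E.~Mossel, R.~O'Donnell. Optimal
inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J.
Comput.} 37, 2007.
\bibitem[KPSS23]{KPSS} D.~Katzelnick, A.~Pillai, R.~Schwartz, M.~Singh. An
improved approximation algorithm for the Max-3-Section problem. \emph{ESA},
2023. arXiv:2308.03516.
\bibitem[KPW04]{KPW} E.~de Klerk, D.~Pasechnik, J.~Warners. On approximate graph
colouring and MAX-$k$-CUT algorithms based on the $\vartheta$-function. \emph{J.
Comb. Optim.} 8, 2004.
\bibitem[Lin09]{Ling} A.~Ling. Approximation algorithms for Max 3-Section using
complex semidefinite programming relaxation. \emph{COCOA}, 2009.
\bibitem[MOO10]{MOO} E.~Mossel, R.~O'Donnell, K.~Oleszkiewicz. Noise stability
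of functions with low influences: invariance and optimality. \emph{Ann. of
Math.} 171, 2010.
\bibitem[Ope26]{OAI} OpenAI. The Unique Games Theorem. Preprint,
github.com/openai/math, 2026.
\bibitem[RT12]{RT} P.~Raghavendra, N.~Tan. Approximating CSPs with global
cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem[Zwi99]{Zwi} U.~Zwick. Outward rotations: a tool for rounding solutions
of semidefinite programming relaxations, with applications to MAX CUT and other
problems. \emph{STOC}, 1999.
\end{thebibliography}

\appendix
\section{Proofs of the Gaussian Estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
By Fact~\ref{fact:hermite}, $S_m(\rho)=\sum_dc_d\rho^d$ with $c_d\ge0$ and
$c_0=1/m$. Since $S_m(1)=1$ and $S_m(-1)=0$, the even coefficients and the odd
coefficients each sum to $1/2$. Let $y$ be the index of the largest of the
independent Gaussians $Z_1,\dots,Z_m$. By symmetry, $\E[Z_b\mathbf1[y=a]]$ equals
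$h(m)/m$ if $a=b$ and $-h(m)/(m(m-1))$ otherwise. Summing the squares gives
$c_1=h(m)^2/(m-1)$. All three bounds follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R}]
(a) The function $x\mapsto\E[\psi_{m'}(Y)\mid X=x]$ is nonincreasing, and $R_s$
is its mean under the distribution $\Phi^m$. This distribution increases
stochastically with $m$. The same applies to $m'$.

(b) Assume $s>0$, and write $h=h(m)$, $h'=h(m')$, $\sigma^2=1-s^2$. The function
$\psi_m$ is log-concave. By Pr\'ekopa's theorem, that marginals of log-concave
functions are log-concave, so is $b\mapsto\E\psi_m(Z+b)$. This function has value
$1$ and derivative $h$ at $0$, so
\begin{equation}\label{eq:shift}
\E\psi_m(Z+b)\le e^{hb}\qquad\text{for all real }b.
\end{equation}
By Cauchy--Schwarz, $(y-b)^2\le(y-t)^2/\sigma^2+(t-b)^2/s^2$. Thus the density of
$N(t,\sigma^2)$ is at most $\sigma^{-1}e^{(t-b)^2/(2s^2)}$ times the density of
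$N(b,1)$. Taking $b=t-s^2h'$ and applying \eqref{eq:shift} to $m'$ gives
\[
\E\psi_{m'}(t+\sigma Z)\le\sigma^{-1}e^{h't-s^2h'^2/2}.
\]
Given $X$, the variable $Y$ is distributed as $-sX+\sigma Z$. Therefore
\[
R_s(m,m')\le\sigma^{-1}\E\bigl[\psi_m(X)e^{-sh'X-s^2h'^2/2}\bigr]
=\sigma^{-1}\E\psi_m(Z-sh')\le\sigma^{-1}e^{-shh'}.
\]

(c) Fact~\ref{fact:hermite} gives $R_s(m,m)\le1-h^2s+Ws^2$, where
$W=\frac{m^2}{2m-1}-1-h^2$. This is at most $1/(1+h^2s)$ whenever
$W(1+h^2/2)\le h^4$. The latter holds for $m=3$, where $W<0.09$, and for $m=4$,
where $W<0.23$.

For $m\ge5$ we have $h^2>1.35$. By (b), and since $(1+x)e^{-x}$ decreases, it
suffices to show
\[
1.35s-\ln(1+1.35s)\ge-\tfrac12\ln(1-s^2).
\]
After division by $s^2$, the left side decreases in $s$ and the right side
increases. At $s=1/2$ the two undivided sides are $0.159\ldots$ and
$0.143\ldots$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Gamma}]
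We may assume $p,p'\in(0,1)$. Let $v=\sqrt{p(1-p)p'(1-p')}$, so that the
correlation is $-d/v$. If $d\le0$, Fact~\ref{fact:hermite} gives
$\Gamma\le pp'+|d|$. Let $d>0$, and put $u=d/v$, $z=\Phi^{-1}(p)$,
$z'=\Phi^{-1}(p')$. The derivative of $\Gamma$ in the correlation is the
bivariate normal density at $(z,z')$ (Plackett's identity). Hence
$\Gamma=pp'-d\Lambda$, where
\[
\Lambda=\frac1u\int_0^u\frac1{2\pi v\sqrt{1-t^2}}
\exp\Bigl(-\frac T{1+t}-\frac{2tB}{1-t^2}\Bigr)dt,\qquad
T=\frac{z^2+z'^2}2,\quad B=\frac{(z+z')^2}4.
\]
The quantity to be bounded is $d(1-\Lambda)\le d$. For $d\le1/64$, the first term
of the minimum is the smallest and we are done. For $d\ge1/64$ we show that
\begin{equation}\label{eq:power}
\Lambda\ge1.3\,d^{2/5}.
\end{equation}
This suffices, because the maximum of $d-1.3d^{7/5}-\beta d$ over $d\ge0$ is
$\frac27(1-\beta)\bigl(\frac{1-\beta}{1.82}\bigr)^{5/2}$. That is less than
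$0.0087$ for $\beta=0.435$, and less than $0.0193$ for $\beta=0.29$.

Put $X=\ln\frac1{4v}\ge0$ and $y=\ln\frac1u\ge0$. Then $X+y=\ln\frac1{4d}<2.78$.

\emph{Step 1: $T\le\frac53X$.} Let $\chi(z)=-\ln(4\Phi(z)\Phi(-z))$, so that
$X=(\chi(z)+\chi(z'))/2$. Computing the Gaussian measure outside the square
$[-|z|,|z|]^2$ in polar coordinates gives
\[
e^{-\chi(z)}=\frac4\pi\int_0^{\pi/4}e^{-z^2/(2\cos^2\theta)}\,d\theta.
\]
So $\chi(z)\ge z^2/2$, and $\chi$ is a concave function of $z^2$ vanishing at
$0$. From $\Phi(-2.16)<0.0154$ we get $\chi(2.16)>2.8>0.6\cdot2.16^2$. Hence
$\chi(z)\ge0.6z^2$ for $|z|\le2.16$. As in \eqref{eq:dmax},
\begin{equation}\label{eq:dmax2}
d\le\min\{pp',(1-p)(1-p')\},
\end{equation}
so $p,p'\in[\frac1{64},\frac{63}{64}]$ and $|z|,|z'|\le2.16$. The claim follows.

\emph{Step 2: $B\le\pi y^2/8$.} The function $M(z)=\ln(\Phi(z)/\Phi(-z))$ is odd,
and $M'(z)=4\phi(z)e^{\chi(z)}\ge4\phi(0)$. By \eqref{eq:dmax2},
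\[
y\ge\tfrac12|M(z)+M(z')|\ge2\phi(0)|z+z'|=\sqrt{8B/\pi}.
\]

\emph{Step 3: averaging.} Apply Jensen's inequality to the integral defining
$\Lambda$, and use $-\frac12\ln(1-t^2)\ge t^2/2+t^4/4$. This gives
\[
\ln\frac{\pi\Lambda}2\ge\frac{u^2}6+\frac{u^4}{20}-\mu X
-\frac Bu\ln\frac1{1-u^2},\qquad\mu=\frac53\cdot\frac{\ln(1+u)}u-1.
\]
If $u=1$ then $B=0$ and the last term is absent. Otherwise, applying
$\ln\frac1x\le\frac{1-x}{\sqrt x}$ to $x=u^2$ and to $x=1-u^2$ shows that
$\frac yu\ln\frac1{1-u^2}\le\frac12$. So by Step~2 the last term is at most
$\pi y/16\le0.197y$ in absolute value. It remains to prove
\begin{equation}\label{eq:J}
J:=\frac{u^2}6+\frac{u^4}{20}+0.203y-(\mu-0.4)X\ge0.16,
\end{equation}
since then $\Lambda\ge\frac2\pi e^{0.16}(4d)^{2/5}\ge1.3d^{2/5}$.

\emph{Step 4: proof of \eqref{eq:J}.} For fixed $u$, $J$ is affine in $X$, so we
check $X=0$ and $X=2.78-y$. For $X=0$, put $x=u^2$. The tangent at $x=1/2$ gives
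$y\ge0.846-x$, and so
\[
J\ge x^2/20-0.0364x+0.1717\ge0.165.
\]
For $X=2.78-y$, note that $\mu=\frac53\int_0^1(1+te^{-y})^{-1}dt-1$ is concave in
$y\ge0$, while $u^2=e^{-2y}$ is convex. Their tangents at $u=0.3$ give
\[
\mu-0.4\le0.176y-0.153,\qquad u^2/6\ge0.051-0.03y.
\]
Therefore
\[
J\ge0.051+0.173y-(0.176y-0.153)(2.78-y)=0.176y^2-0.46928y+0.47634\ge0.163.
\]
This proves \eqref{eq:J}, hence \eqref{eq:power} and the lemma.
\end{proof}

\end{document}
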